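\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Eb}{\overline{\mathbb E}}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Hh}{\mathbb H}
\newcommand{\rn}{\sqrt n}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Sharp Bernstein--von Mises theorems\\ for linear functionals of the density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the posterior distribution of a linear functional $\int\psi f$ of a density $f$. We show that a bound on posterior variances, which holds for Gaussian and log-concave series priors on $\log f$, yields asymptotic normality in total variation around the posterior mean, with no concentration rate and no smoothness of $\psi$. For priors of regularity $\beta>0$ built on infinite dimensional exponential families, we then find the exact range of validity of the Bernstein--von Mises theorem. Let $\psi$ and the H\"older continuous true log-density have Sobolev smoothness $\alpha\ge0$ and $\gamma>0$. For Fourier series priors, truncated or Gaussian, the theorem holds over these classes if and only if $\alpha+\gamma\ge\beta+1/2$. For wavelet priors it holds if and only if, in addition, $\alpha+\beta\ge1/2$.
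\end{abstract}

\section{Introduction}

A posterior distribution has the Bernstein--von Mises property when it is asymptotically Gaussian, is centered at an efficient estimator and has the variance of that estimator. Credible intervals are then asymptotic confidence intervals. In regular parametric models this is true for essentially every prior. In infinite dimension it depends on the prior, on the functional and on the true parameter, and one would like to know where the boundary lies.

For linear functionals of a density, Rivoirard and Rousseau \cite{RR} gave general sufficient conditions. They applied them to priors which expand $\log f$ on the first $k$ elements of a Fourier or wavelet basis, with coefficients of size $\la^{-\beta}$. For random $k$ they obtained a mixture of Gaussian distributions, and for $k=n^{1/(2\beta+1)}$ a Bernstein--von Mises theorem. Their Theorem 3.2 requires $1/2<\beta<1$, a true log-density of smoothness $\gamma>1/2$ and a bounded $\psi$. It also requires an approximate invariance of the prior under shifts, and a bound on the tail of the expansion of $\psi$ in terms of the concentration rate.

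Castillo and Rousseau \cite{CR} extended the method to nonlinear functionals, random histograms and Gaussian process priors; see also \cite{LTCR}. For Gaussian priors they ask that the concentration rate times a rate of approximation of $\psi$ be $o(n^{-1/2})$. With a prior of regularity $\beta$ and $\psi$ of regularity $\alpha$, this amounts to $\alpha+\min(\beta,\gamma)>\beta+1/2$. It forces $\alpha>1/2$ and so excludes the distribution function. That functional is treated in \cite{CN}, for wavelet priors with smoothness above $1/2$. Recently Rosa \cite{Ro} replaced the Laplace transform used in these works by Stein's method, with applications to white noise and histogram models. These papers give sufficient conditions and some counterexamples. An exact threshold is available in the conjugate Gaussian sequence model, where the posterior is explicit \cite{KVZ}.

In this paper we separate the shape of the posterior from its location. We show that the shape is Gaussian, or a mixture of Gaussians if $k$ is random, for every $\beta>0$ and without the two side conditions of \cite{RR}. For deterministic $k$ and for periodic Gaussian processes, the location differs from the empirical estimator by a deterministic bias. We estimate this bias from both sides and obtain necessary and sufficient conditions on $(\alpha,\beta,\gamma)$, boundary cases included. They cover every dimension $k=n^c$ with $0<c<1$, hence go beyond the range $k^2\ll n$ of Gaussian approximations to the whole posterior \cite{Ka}. In the new range $k\gg\rn$, Fourier and wavelet priors turn out to behave differently.

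\subsection{Notations and aim}

We observe $X^n=(X_1,\dots,X_n)$, i.i.d.\ with density $f_0$ on $[0,1]$. Throughout, $\eta_0=\log f_0$ is bounded. We write $\E_0$ for the expectation under $f_0$, and $\E_p$, $\Var_p$ when the sample is drawn from another density $p$. The empirical measure is $P_n$, and $\ip{\cdot}{\cdot}$ is the inner product of $L_2[0,1]$. For a density $f$ we set $F(h)=\int hf$ and $\Cov_f(h,v)=F(hv)-F(h)F(v)$.

A prior $\pi$, which may depend on $n$, is the law of a continuous random function $w$, and $f=e^w/\int e^w$. Let $\psi\in L_2$ be nonconstant, and set
\[
\Psi(f)=F(\psi),\qquad V_0=\Cov_{f_0}(\psi,\psi),\qquad Z(\psi)=\rn\,\big(F(\psi)-P_n\psi\big).
\]
We denote by $\mathcal L_n$ the posterior law of $Z(\psi)$. The \emph{Bernstein--von Mises property} means that $\mathcal L_n$ converges weakly to $\mathcal N(0,V_0)$ in probability. Our aim is to decide when it holds.

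\subsection{Organization of the paper}

Section \ref{s:gen} contains the general theorem. Section \ref{s:exp} deals with exponential families: concentration in the supremum norm (Section \ref{s:rate}), the main results (Section \ref{s:main}) and the distribution function (Section \ref{s:cdf}). All proofs are in Section \ref{s:proofs}.

\section{Bernstein--von Mises theorems}\label{s:gen}

\subsection{Some heuristics}

Let $l_n$ be the log-likelihood and $\partial_v$ the derivative in $w$ along a function $v$. Then
\begin{equation}\label{der}
\partial_vl_n=-\rn\,Z(v),\qquad \partial_vF(h)=\Cov_f(h,v),\qquad \partial_v^2l_n=-n\Cov_f(v,v).
\end{equation}
By the first two identities, an integration by parts along a fixed smooth $v$ gives Stein's equation for $Z(v)$. By the last two, the likelihood is concave enough to make the posterior variance of $Z(\psi-v)$ of order $\|\psi-v\|_2^2$, whatever the dimension. We can therefore let $n\to\infty$ first and $v\to\psi$ afterwards, and no rate is involved. Only the mean of $Z(\psi-v)$ escapes this argument.

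\subsection{Bernstein--von Mises under a variance bound}

Fix $M\in(0,\infty]$. Let $\osc w=\max w-\min w$ and $\Omega_M=\{w:\osc w\le M\}$. This set is convex, and $e^{-M}\le f\le e^M$ on it. We write $\E^*$ and $\Var^*$ for the posterior mean and variance when $\pi$ is restricted to $\Omega_M$; the sample is $X^n$ unless another is indicated. We say that $\pi$ is \emph{smooth along $v$} if its conditional laws on the lines $\{w+tv:t\in\R\}$ have positive, locally absolutely continuous densities. Their logarithmic derivative in $t$ is denoted by $s_v(w)$. We consider the following assumptions.
\begin{itemize}
\item[(B1)] $\E^*|F(h)-F_0(h)|=o_P(1)$ for each bounded $h$. If $M<\infty$, then also $\Pp^\pi[\Omega_{M'}|X^n]=1+o_P(1)$ for some $M'<M$.
\item[(B2)] There is $C_0$ such that, for all bounded $h$ and all samples $x$ of size $n-1$ or $n$,
\[
\Var^*[F(h)|x]\le\frac{C_0}n\,\E^*[F(h^2)|x].
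\]
\item[(B3)] There is a set $\mathcal D$ of continuous functions, with $\mathcal D+\R$ dense in $L_2$, such that for each $v\in\mathcal D$ the prior is smooth along $v$ for large $n$ and $\E^*|s_v|=o_P(\rn)$.
\end{itemize}
Define
\[
\mu_n(\psi)=\E^*Z(\psi),\qquad b_n(\psi)=\E_0\E^*\Psi(f)-\Psi(f_0).
\]

\begin{thm}\label{t:gen}
Assume (B1), (B2) and (B3). Let $\psi\in L_2$, with $\psi$ bounded if $M=\infty$. Then
\begin{equation}\label{shape}
\|\mathcal L_n-\mathcal N(\mu_n(\psi),V_0)\|_{TV}=o_P(1).
\end{equation}
If $M<\infty$, then moreover $\mu_n(\psi)=\rn\,b_n(\psi)+o_P(1)$.
\end{thm}

Stein's method with a smooth cutoff, which is one step of the proof, is used for posteriors in \cite{Ro}. Poincar\'e inequalities for localized posteriors are used in \cite{DFG} to derive concentration rates. The point here is that (B2) removes all quantitative conditions on $\psi$, and also controls the sampling variability of the posterior mean.

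\begin{corollary}\label{c:gp}
Let $w$ be a fixed centered Gaussian process with continuous paths. Suppose that its reproducing kernel Hilbert space, together with the constants, spans a dense subspace of $C[0,1]$ or of the periodic continuous functions. Then (\ref{shape}) holds with $M=\infty$ for every bounded $\psi$. In particular the Bernstein--von Mises property holds if and only if $\E^\pi[\Psi(f)|X^n]=P_n\psi+o_P(n^{-1/2})$.
\end{corollary}

\section{Infinite dimensional exponential families}\label{s:exp}

From now on $[0,1]$ is identified with the circle.

\subsection{Orthonormal bases}

Let $(\phi_\la)_{\la\ge0}$, with $\phi_0=1$, be one of the following bases.
\begin{itemize}
\item[-] The Fourier basis: $\phi_{2j-1}=\sqrt2\sin(2\pi j\,\cdot)$ and $\phi_{2j}=\sqrt2\cos(2\pi j\,\cdot)$.
\item[-] The periodized wavelet basis generated by a compactly supported, H\"older continuous, orthonormal scaling function $\Phi$. Level $j$ corresponds to $2^j\le\la<2^{j+1}$.
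\end{itemize}
Let $S_N$ be the span of $\phi_0,\dots,\phi_N$ and $\Pi_N$ the orthogonal projection on it. With $h_\la=\ip h{\phi_\la}$, the Sobolev space $W^\alpha$, $\alpha\ge0$, is defined by the norm $\|h\|_{W^\alpha}^2=\sum_\la(1+\la)^{2\alpha}h_\la^2$.

\subsection{Posterior rates}\label{s:rate}

\begin{defin}
Let $\beta,\sigma>0$. Let $g(x)\propto\exp(-ax^2/2-\rho(x))$ be a density on $\R$, with $a\ge0$ and $\rho$ Lipschitz. Let $k_n\asymp n^{1/(2\beta+1)}$ be even for the Fourier basis and of the form $2^J-1$ for wavelets. The prior is the law of $w=\sum_{\la=1}^k\theta_\la\phi_\la$, where the $\theta_\la/\sigma_\la$ are i.i.d.\ with density $g$, in one of three cases.
\begin{itemize}
\item[] {\bf [Case (PH)]} $\sigma_\la=\sigma\la^{-\beta}$, $g$ is log-concave, and $k$ is drawn independently from a fixed distribution charging every positive integer.
\item[] {\bf [Case (D)]} $\sigma_\la=\sigma\la^{-\beta}$ and $k=k_n$.
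\item[] {\bf [Case (G)]} The basis is Fourier, $g$ is standard Gaussian, $\sigma_\la=\sigma\lceil\la/2\rceil^{-\beta-1/2}$ and $k=\infty$.
\end{itemize}
\end{defin}

Cases (PH) and (D) come from \cite{RR}. The three densities $g$ worked out there (Gaussian, Laplace, Student) have the above form. Case (G) is the logistic Gaussian process of regularity $\beta$; for $\beta=1/2$ it is the normalized exponential of a multiple of the Brownian bridge.

Let $\Hh=S_{k_n}$ in case (D) and $\Hh=W^{\beta+1/2}$ in case (G), and set
\[
Q(u,v)=\frac an\sum_{\la\ge1}\frac{u_\la v_\la}{\sigma_\la^2},\qquad Q(v)=Q(v,v),\qquad \delta_n=\sqrt{\frac{k_n\log n}n}.
\]

\begin{thm}\label{t:rate}
Consider case (D) or (G), and let $\eta_0$ be H\"older continuous of some positive order. For large $n$ there is a unique density $f^\circ_n=e^{\eta^\circ}$ with $\eta^\circ\in\Hh$ and
\begin{equation}\label{proj}
\ip{f_n^\circ-f_0}v+Q(\eta^\circ,v)=0\qquad\text{for all }v\in\Hh.
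\end{equation}
It satisfies $\|\eta^\circ-\eta_0\|_\infty\le n^{-c}$ for some $c>0$. For each $L$ there is $C$ such that
\[
\E_0\,\Pp^\pi\big[\|\log f-\eta^\circ\|_\infty>C\delta_n\,\big|\,X^n\big]=O(n^{-L}).
\]
\end{thm}

When $a=0$, $f_n^\circ$ is the information projection of $f_0$ studied in \cite{BS}. Supremum norm rates for wavelet priors on log-densities were obtained by other methods in \cite{Ca,Na}. H\"older continuity is automatic when $\eta_0\in W^\gamma$ with $\gamma>1/2$, and in particular under the assumptions of \cite{RR}.

\subsection{Bernstein--von Mises under these priors}\label{s:main}

We first describe the posterior for an arbitrary functional.

\begin{thm}\label{t:shape}
Let $\beta>0$.
\begin{itemize}
\item[(i)] In case (PH), let $\psi$ be bounded and $\eta_0\notin\bigcup_NS_N$. With $\mu_{n,k}=\E^\pi[Z(\psi)|X^n,k]$,
\[
\Big\|\mathcal L_n-\sum_k\Pp^\pi[k|X^n]\,\mathcal N(\mu_{n,k},V_0)\Big\|_{TV}=o_P(1).
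\]
\item[(ii)] In cases (D) and (G), let $\eta_0$ be H\"older continuous, and define $b_n$ with any finite $M>\osc\eta_0$. For every $\psi\in L_2$,
\[
\|\mathcal L_n-\mathcal N(\rn\,b_n(\psi),V_0)\|_{TV}=o_P(1).
\]
If $\psi\in W^\alpha$ and $\alpha+\beta\ge1/2$, then $b_n(\psi)=\Psi(f_n^\circ)-\Psi(f_0)+o(n^{-1/2})$.
\end{itemize}
\end{thm}

In cases (D) and (G) the Bernstein--von Mises property is thus equivalent to $\rn\,b_n(\psi)\to0$, and it then holds in total variation. Our main result says when this happens.

\begin{thm}\label{t:main}
Consider case (D) or (G), and let $\alpha\ge0$, $\beta>0$, $\gamma>0$. The Bernstein--von Mises property holds for every H\"older continuous $\eta_0\in W^\gamma$ and every nonconstant $\psi\in W^\alpha$ if and only if
\[
\begin{array}{ll}
\alpha+\gamma\ge\beta+\frac12&\text{for the Fourier basis,}\\[4pt]
\alpha+\gamma\ge\beta+\frac12\quad\text{and}\quad\alpha+\beta\ge\frac12\qquad&\text{for a wavelet basis.}
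\end{array}
\]
Outside this range it fails for some such $\eta_0$ and some continuous $\psi\in W^\alpha$. For a wavelet basis with $\alpha+\beta<1/2$, one can take $f_0=1$.
\end{thm}

The first condition prevents oversmoothing, and matches the threshold of the Gaussian sequence model \cite{KVZ}. The second has no analogue in that model. It comes from the curvature of the exponential, which at $f_0=1$ produces a bias
\[
\frac1n\int(\psi-\Pi_{k_n}\psi)\sum_{\la\le k_n}\phi_\la^2 .
\]
The sum of squares is constant for the Fourier basis, but for none of our wavelet bases (Lemma \ref{l:kappa}). So undersmoothing is harmless with the former and can destroy the property with the latter.

\begin{remark}
Part (i) of Theorem \ref{t:shape} needs no smoothness of $f_0$ or $\psi$, but it is less complete than part (ii). We do not evaluate the means $\mu_{n,k}$, which is done in \cite{RR} under the conditions recalled above. We also leave out Student densities and the parametric situation $\eta_0\in S_N$. The counterexample of \cite{RR} shows that the $\mu_{n,k}$ need not be negligible.
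\end{remark}

\subsection{An example: the cumulative distribution function}\label{s:cdf}

\begin{corollary}\label{c:cdf}
Let $\psi=1_{[0,x_0]}$ with $0<x_0<1$, and let $\eta_0$ be H\"older continuous. In cases (D) and (G), the Bernstein--von Mises property holds if and only if $\rn\int_0^{x_0}(f_n^\circ-f_0)\to0$. This is so if $\eta_0\in W^\beta$. If $\beta\le1/2$, it is so with no further assumption on $f_0$.
\end{corollary}

For instance, under the logistic Brownian bridge prior, equal-tailed credible intervals for the distribution function at $x_0$ have asymptotically exact coverage at every positive, periodic, H\"older continuous density.

\section{Proofs}\label{s:proofs}

Below, $n$ is large and $C,c$ are positive constants which do not depend on $n$. We use two facts about a probability density $e^{-H}$ in finite dimension, with $H$ of class $C^2$.
\begin{itemize}
\item[(F1)] If the domain is the whole space and $\nabla^2H>0$, then $\Var G\le\E[\nabla G\cdot(\nabla^2H)^{-1}\nabla G]$ \cite{BrL}.
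\item[(F2)] If the domain is convex and $\nabla^2H(v,v)\ge|v|^2$ for a Euclidean norm, then $\E e^{G-\E G}\le e^{\ell^2/2}$ for every $G$ that is $\ell$-Lipschitz for this norm \cite{BoL}.
\end{itemize}

\subsection{Proof of Theorem \ref{t:gen}}

\subsubsection{Preliminary lemma}

\begin{lemma}\label{l:es}
Assume (B2) with $M<\infty$. Let $G$ be a bounded function on $\Omega_M$, and let $\tau^2$ be the supremum of $\Var^*[G|x]$ over samples of size $n-1$. For densities $p,q$ with values in $[e^{-M},e^M]$,
\[
\Var_p(\E^*G)\le C_0e^{2M}\tau^2,\qquad|\E_p\E^*G-\E_q\E^*G|\le(C_0e^{3M}n)^{1/2}\,\tau\,\|p-q\|_2 .
\]
\end{lemma}

\begin{proof}
Fix a sample $x$ of size $n-1$ and let $\hat f=\E^*[f|x]$. By Bayes' formula, one more observation $y$ changes the posterior mean of $G$ by
\[
D(y)=\E^*[G|x,y]-\E^*[G|x]=\Cov^*[G,f(y)|x]/\hat f(y).
\]
This function is bounded, so (B2) gives
\[
\int D^2\hat f=\Cov^*[G,F(D)|x]\le\tau\Big(\frac{C_0}n\int D^2\hat f\Big)^{1/2}.
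\]
Hence $\int D^2p\le e^{2M}\int D^2\hat f\le C_0e^{2M}\tau^2/n$. The Efron--Stein inequality, $\Var_p(\E^*G)\le n\E_p\int D^2p$, proves the first bound.

Let $p_t=q+t(p-q)$. The derivative of $\E_{p_t}\E^*G$ in $t$ is the covariance under $p_t$ of $\E^*G$ and $\sum_i(p-q)(X_i)/p_t(X_i)$. The latter has variance at most $ne^M\|p-q\|_2^2$, and the second bound follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsubsection{Proof of the theorem}

If $M=\infty$ put $\chi=1$. Otherwise let $\chi(w)\in[0,1]$ be a Lipschitz function of $\osc w$, equal to $1$ if $\osc w\le(M+M')/2$ and to $0$ if $\osc w\ge M$. Then $\E^*(1-\chi)=o_P(1)$, $|\partial_v\chi|\le C\|v\|_\infty$, and $\partial_v\chi=0$ on $\Omega_{M'}$.

Suppose that $\pi$ is smooth along $v$, that $\E^*|s_v|<\infty$, and that $G$ is bounded and Lipschitz along $v$ on $\Omega_M$. Integration by parts on each line and (\ref{der}) give
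\begin{equation}\label{ibp}
\rn\,\E^*[\chi GZ(v)]=\E^*[\partial_v(\chi G)+\chi Gs_v].
\end{equation}

Let $Y(h)=Z(h)-\mu_n(h)$. By (B2) and (B1),
\begin{equation}\label{varY}
\E^*Y(h)^2\le C_0F_0(h^2)+o_P(1).
\end{equation}
If $M<\infty$ the densities are uniformly bounded, so (B1) extends to $h\in L_1$, and (B2) and (\ref{varY}) extend to $h\in L_2$.

Fix $v\in\mathcal D$. With $G=1$, (\ref{ibp}) and (B3) give $\E^*[\chi Z(v)]=o_P(1)$. The left side equals $\mu_n(v)\E^*\chi-\E^*[(1-\chi)Y(v)]$, and the last term is $o_P(1)$ by (\ref{varY}). Thus
\begin{equation}\label{muv}
\mu_n(v)=o_P(1).
\end{equation}

Let $u:\R\to[0,1]$ be continuous. Stein's equation $V_0q'(y)-yq(y)=u(y)-\int u\,d\mathcal N(0,V_0)$ has a $C^1$ solution with $\|q\|_\infty+\|q'\|_\infty\le C$, uniformly in $u$ \cite[Lemma 2.4]{CGS}. Write $Y=Y(\psi)$ and take $G=q(Y)$ in (\ref{ibp}). Using (\ref{der}), (B3) and (\ref{muv}), we get
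\[
\E^*[\chi q(Y)Y(v)]=\E^*[\chi q'(Y)\Cov_f(\psi,v)]+o_P(1),
\]
uniformly in $u$. Since $\E^*[(1-\chi)(1+|Y|)]=o_P(1)$, it follows that
\begin{equation}\label{stein}
\sup_u\Big|\E^*u(Y)-\int u\,d\mathcal N(0,V_0)\Big|\le C\,\E^*|\Cov_f(\psi,v)-V_0|+C\,\E^*|Y(\psi-v)|+o_P(1).
\end{equation}
The left side is a total variation distance. By (B1) and (\ref{varY}), the right side is at most $C\inf_{t\in\R}\|\psi-v-t\|_2+o_P(1)$, with $C$ independent of $v$. This infimum can be made arbitrarily small. Restricting the prior to $\Omega_M$ changes the posterior by $o_P(1)$ in total variation, so (\ref{shape}) is proved.

Now let $M<\infty$. We have $\E_0\mu_n(h)=\rn\,b_n(h)$, and Lemma \ref{l:es} gives $\Var_{f_0}\mu_n(h)\le C\|h\|_2^2$. A sequence with bounded variances which tends to $0$ in probability is bounded in $L_2$, so its means tend to $0$. By (\ref{muv}),
\begin{equation}\label{bv}
\rn\,b_n(v)\to0\qquad(v\in\mathcal D+\R).
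\end{equation}
For such $v$, $\mu_n(\psi)-\rn\,b_n(\psi)$ is therefore $o_P(1)$ plus a centered variable of variance at most $C\|\psi-v\|_2^2$. Letting $v\to\psi$ ends the proof. \qed

\subsection{Proof of Corollary \ref{c:gp} and of Theorem \ref{t:shape}(i)}

Here $M=\infty$. Approximating $\eta_0$ almost everywhere by uniformly bounded, periodic continuous functions shows that $f_0$ is in the Kullback--Leibler support of both priors. Let $I_n=e^{l_n(f)-l_n(f_0)}$. Schwartz's theorem \cite[Chapter 6]{GV}, with tests given by Hoeffding's inequality, yields (B1). Its proof also gives, for each $\varepsilon>0$, $\int I_nd\pi\ge e^{-\varepsilon n}$ with probability tending to one.

Take for $\mathcal D$ the reproducing kernel Hilbert space, respectively the span of the $\phi_\la$, $\la\ge1$. In case (PH), $s_v$ is defined given $k$, and is set to $0$ if $v\notin S_k$. In both cases $\int e^{cs_v^2}d\pi<\infty$ for some $c>0$. By Jensen's inequality,
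\[
c\,\E^*s_v^2\le\log\int e^{cs_v^2}I_nd\pi-\log\int I_nd\pi .
\]
The first integral has bounded expectation. Hence $\E^*s_v^2=o_P(n)$, which gives (B3).

Next consider a finite dimensional prior with a smooth positive log-concave density. By (\ref{der}), the posterior is $e^{-H}$ with $\nabla^2H(v,v)\ge n\Cov_f(v,v)$, while $(\partial_vF(h))^2\le F(h^2)\Cov_f(v,v)$. So (F1) gives
\begin{equation}\label{BL}
\Var^*F(h)\le n^{-1}\E^*F(h^2).
\end{equation}
For a Gaussian process, apply this to the partial sums $w_N$ of a Karhunen--Lo\`eve expansion. They converge uniformly almost surely, and the likelihoods are dominated by $\exp(2n\sup_N\|w_N\|_\infty)$, which is integrable by Fernique's theorem. So (\ref{BL}) passes to the limit, for every sample. This proves (B2) and Corollary \ref{c:gp}.

In case (PH), (\ref{BL}) holds given $k$, because mollifying $\rho$ preserves log-concavity and changes $\log g$ by a uniformly small amount.

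We claim that $\Pp^\pi[k\le N|X^n]=o_P(1)$ for each $N$. By (B1), it suffices to show that there is no sequence of centered $w_j\in S_N$ whose densities satisfy $F_j(\phi_\la)\to F_0(\phi_\la)$ for all $\la$. A bounded subsequence would give $\eta_0\in S_N$. Otherwise $\|w_j\|_2\to\infty$ and, along a subsequence, $w_j/\|w_j\|_2\to u\in S_N$ with $u$ nonconstant. Then $F_j(u)\to\max u>F_0(u)$, a contradiction.

Fix $v\in\mathcal D\cap S_N$. For each $k\ge N$, the derivation of (\ref{stein}) applies given $k$, with $\chi=1$, and the remainder is at most $Cn^{-1/2}\E^*[|s_v|\,|X^n,k]$. We average over the posterior of $k$ and conclude as before. \qed

\subsection{Proof of Theorem \ref{t:rate}}

From now on we are in case (D) or (G). We write $k=k_n$ in both cases, so that $\rn\asymp k^{\beta+1/2}$, and $\Pi=\Pi_k$. Let $K(x,y)=\sum_{\la\le k}\phi_\la(x)\phi_\la(y)$. For wavelets, $|K(x,y)|\le Ck$, and $K(x,y)=0$ if $|x-y|>C/k$.

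Let $A$ be the diagonal operator with $Q(u,v)=\ip{Au}v$, and let $\|v\|_\Hh^2=\|v\|_2^2+Q(v)$. In both cases $Q(v)\le Cn^{-1}\sum\la^{2\beta+1}v_\la^2$, so $\|v\|_\Hh\le C\|v\|_2$ on $S_k$. By the Cauchy--Schwarz inequality, for $v\in\Hh$,
\begin{equation}\label{sup}
\|v\|_\infty\le C\sqrt k\,\|v\|_\Hh,\qquad|v(x)-v(y)|\le n^C|x-y|^c\,\|v\|_\Hh .
\end{equation}
Put $U(w)=\sum_{\la=1}^k\rho(\theta_\la/\sigma_\la)$ in case (D) and $U=0$ in case (G). Since $\sum_{\la\le k}\la^{2\beta}\le Cn$,
\begin{equation}\label{U}
|U(w+v)-U(w)|\le C\rn\,\|v\|_2,\qquad\text{and}\qquad s_v=-nQ(w,v)-\partial_vU.
\end{equation}

\subsubsection{Preliminary lemma}

Let $R_x\in\Hh$ be defined by $F_0(R_xv)+Q(R_x,v)=v(x)$ for all $v\in\Hh$, and set $Rh(x)=F_0(R_xh)$. Then $R_x(y)=R_y(x)$, $R1=1$, and $Rh$ is the element of $\Hh$ such that
\begin{equation}\label{R}
F_0(vRh)+Q(Rh,v)=F_0(vh)\qquad(v\in\Hh).
\end{equation}
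Let $s\in(0,1)$ be a H\"older exponent of $\eta_0$. A Fej\'er mean or a wavelet projection gives $\eta_1\in S_N$, $N\asymp k^{1/3}$, with
\begin{equation}\label{eta1}
\|\eta_0-\eta_1\|_\infty\le CN^{-s},\qquad\|A\eta_1\|_\infty\le CN^{2\beta+3/2}/n=o(n^{-1/2}).
\end{equation}

\begin{lemma}\label{l:R}
We have $\|Rh\|_\infty\le C\|h\|_\infty\log n$ and $\|\eta_0-R\eta_0\|_\infty\le n^{-c}$.
\end{lemma}

\begin{proof}
Let $v=Rh$. In case (G), $(f_0+A)v=f_0h$. For $b$ in a compact subset of $(0,\infty)$, the function $\xi\mapsto(b+|\xi|^{2\beta+1})^{-1}$ and its second derivative are bounded in $L_1(\R)$. By Poisson summation, $(b+A)^{-1}$ is a convolution with a kernel bounded by $Ck/(1+k^2y^2)$ for $|y|\le1/2$. Evaluate $v=(b+A)^{-1}(f_0h+(b-f_0)v)$ at $x$, with $b=f_0(x)$. This gives $|v(x)|\le C\|h\|_\infty+Ck^{-s}\|v\|_\infty$, and the last term can be absorbed.

In case (D), let $\Pi^0$ be the projection on $S_k$ in $L_2(F_0)$. We first check that its norm on $L_\infty$ is $O(\log k)$. For wavelets, $u=\Pi^0h$ satisfies $\Pi(f_0u)=\Pi(f_0h)$ and
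\[
|\Pi(f_0u)(x)-f_0(x)u(x)|=\Big|\int K(x,y)(f_0(y)-f_0(x))u(y)\,dy\Big|\le Ck^{-s}\|u\|_\infty,
\]
so $\|u\|_\infty\le C\|h\|_\infty$. For the Fourier basis, the kernel of $\Pi^0$ with respect to $F_0$ has modulus $|\sum_{j\le k}p_j(e^{2\pi ix})\overline{p_j(e^{2\pi iy})}|$, where the $p_j$ are the orthonormal polynomials on the circle for the weight $f_0$. For a positive H\"older weight these are uniformly bounded on the circle \cite[Theorem 12.1.3]{Sz}. The Christoffel--Darboux formula \cite[Theorem 11.4.2]{Sz} then bounds the kernel by $C\min(k,|x-y|^{-1})$, whose integral is $O(\log k)$.

Now $v=\Pi^0(h-Av/f_0)$, and $\|Av\|_\infty\le Ck^{2\beta+1/2}n^{-1}\|v\|_2\le Ck^{-1/2}\|v\|_\infty$. This proves the first claim. The second follows from (\ref{eta1}), because $\eta_1-R\eta_1=R(A\eta_1/f_0)$ by (\ref{R}).
\end{proof}

\subsubsection{Proof of the theorem}

Let $m_0=\max\eta_0+1$. Let $\vartheta$ be the $C^2$ function equal to $\exp$ on $(-\infty,m_0]$ and quadratic on $[m_0,\infty)$. Then $\vartheta\le\exp$ and $0<\vartheta''\le e^{m_0}$. For continuous $\eta$ set
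\[
\Gamma\eta=\eta-R\eta+R\big(\vartheta'(\eta)/f_0-1\big).
\]

\paragraph{Step 1: the equation $\Gamma\eta=z$.}
It has at most one solution. Indeed, let $\eta,\eta'$ be two solutions, and put $u=\eta-\eta'$, $h=(\vartheta'(\eta)-\vartheta'(\eta'))/f_0$. Then $u=R(u-h)\in\Hh$, and (\ref{R}) gives $Q(u)+F_0(hu)=0$. As $\vartheta'$ is strictly increasing, $u=0$.

For $\eta=\eta_0+\xi$ with $\|\xi\|_\infty\le1$, the equation reads
\[
\xi=z-(\eta_0-R\eta_0)-R(e^\xi-1-\xi).
\]
Let $z$ be continuous with $\|z\|_\infty\le(\log n)^{-2}$. By Lemma \ref{l:R}, the right side is a $1/2$-contraction of the ball $\|\xi\|_\infty\le c/\log n$. So there is a solution $\eta^z$. Writing $\eta^\circ$ for the solution at $z=0$, we have
\begin{equation}\label{inv}
\|\eta^\circ-\eta_0\|_\infty\le2\|\eta_0-R\eta_0\|_\infty,\qquad\|\eta^z-\eta^\circ\|_\infty\le2\|z\|_\infty .
\end{equation}
By (\ref{R}), $\Gamma\eta^\circ=0$ means that $\eta^\circ\in\Hh$ and that (\ref{proj}) holds. Taking $v=1$ shows that $e^{\eta^\circ}$ is a density. Testing (\ref{proj}) against the difference of two solutions gives uniqueness.

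\paragraph{Step 2: the data.}
By (\ref{sup}),
\begin{equation}\label{Rx}
\|R_x\|_\Hh\le C\sqrt k,\qquad\|R_x\|_\infty\le Ck,\qquad\|R_x-R_y\|_\Hh\le n^C|x-y|^c.
\end{equation}
Let $\zeta(x)=P_nR_x-1=(P_n-F_0)R_x$. Bernstein's inequality on a grid of polynomial size gives $\|\zeta\|_\infty\le C\delta_n$, outside an event of probability $O(n^{-L})$. We fix such data.

\paragraph{Step 3: a dominating measure.}
We remove the normalizing constant, as in penalized likelihood \cite{Si}, and modify the likelihood away from the truth. Surrogate likelihoods are used for another purpose in \cite{NW}. Let $\nu$ be the image of $dt\otimes\pi(dw)$ under $\eta=t+w$, $t\in\R$, and set
\[
d\mu=\exp\Big(nP_n\eta-n\int e^\eta\Big)d\nu,\qquad d\tilde\mu=\exp\Big(nP_n\eta-n\int\vartheta(\eta)\Big)d\nu .
\]
Integration in $t$ shows that the $w$-marginal of $\mu$ is proportional to the posterior. Also $\mu\le\tilde\mu$, with equality on $\{\eta\le m_0\}$.

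The measure $\tilde\mu$ is finite. If $a>0$, the integral in $t$ is at most a multiple of $e^{n\osc w}$, which is $\pi$-integrable. If $a=0$, then $P_n\eta=F_0((1+\zeta)\eta)$ on $S_k$, so the exponent is at most $Cn-cn\|\eta\|_1$, while $g$ is bounded.

Let $\tilde\E$ be the expectation under the normalization of $\tilde\mu$. For $u\in\Hh$ set
\[
r(u)=P_nu-\int\vartheta'(\eta)u-Q(\eta,u).
\]
In case (G), $Q(\eta,u)$ is the almost sure limit of $Q(\Pi_N\eta,u)$. Since $\Pi_N\eta\to\eta$ uniformly almost surely, we have in both cases $Q(\eta,R_x)=\eta(x)-R\eta(x)$. Hence
\[
r(R_x)=\zeta(x)-\Gamma\eta(x).
\]
The translation $\eta\mapsto\eta+u$, with the Cameron--Martin formula in case (G), gives
\[
\tilde\E\exp\Big(nP_nu-n\int[\vartheta(\eta+u)-\vartheta(\eta)]-nQ(\eta,u)-\frac n2Q(u)-U(\eta+u)+U(\eta)\Big)=1 .
\]
By (\ref{U}) and the bound on $\vartheta''$, this implies $\tilde\E e^{nr(u)}\le\exp(1+Cn\|u\|_\Hh^2)$. So $\rn\,r$ is a sub-Gaussian process for the norm $\|\cdot\|_\Hh$.

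The map $x\mapsto r(R_x)$ is continuous. Dudley's tail bound and (\ref{Rx}) give $\sup_x|r(R_x)|\le C\delta_n$ outside a set of probability $O(n^{-L})$. There $\|\Gamma\eta\|_\infty\le C\delta_n$, so by Step 1, $\eta$ belongs to $B=\{\|\eta-\eta^\circ\|_\infty\le C\delta_n\}$. Since $B\subset\{\eta\le m_0\}$,
\[
\mu(B^c)/\mu(B)\le\tilde\mu(B^c)/\tilde\mu(B)=O(n^{-L}).
\]
Finally, $\log f=\eta-\log\int e^\eta$, and $|\log\int e^\eta|\le C\delta_n$ on $B$. \qed

\subsection{Proof of Theorem \ref{t:shape}(ii)}

Fix $\osc\eta_0<M'<M<\infty$.

\begin{lemma}\label{l:var}
Let $G$ be bounded and continuous on $\Omega_M$, with $|\partial_vG|\le\ell\|v\|_\Hh$ for all centered $v\in\Hh$. Then $\Var^*[G|x]\le C\ell^2/n$ for every sample $x$ of size $n-1$ or $n$. The same $C$ works for all $M\le1$.
\end{lemma}

\begin{proof}
In case (D), let $\nu_x$ be the restricted posterior with the factor $e^{-U}$ removed. It has a density $e^{-H}$ on a convex set, and for centered $v$,
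\[
\nabla^2H(v,v)\ge(n-1)\Cov_f(v,v)+nQ(v)\ge cn\|v\|_\Hh^2 .
\]
The restricted posterior has density at most $e^{-(U-\nu_xU)}$ with respect to $\nu_x$, by Jensen's inequality. By (F2) and (\ref{U}), this density is bounded in $L_2(\nu_x)$. Hence, by (F2) again,
\begin{equation}\label{comp}
\E^*[(G-\nu_xG)^2|x]\le C\big(\nu_x(G-\nu_xG)^4\big)^{1/2}\le C\ell^2/n .
\end{equation}
In case (G), apply (F2) to the prior truncated at $N$ terms and let $N\to\infty$. The likelihood is bounded and continuous on $\Omega_M$. Moreover $\pi(\osc w=M)=0$, because $t\mapsto\pi(\Omega_t)$ is positive and log-concave on $(0,\infty)$, hence continuous. So the bound passes to the limit.
\end{proof}

The lemma applies to $F(h)$ and $\ip h{\log f}$ with $\ell=C\|h\|_2$, and to $\log f(y)$ with $\ell=C\sqrt k$. In particular (B2) holds. Assumption (B1) follows from Theorem \ref{t:rate}. For (B3), take the span of the $\phi_\la$, $\la\ge1$: each $s_v$ is bounded on $\Omega_M$, uniformly in $n$. Theorem \ref{t:gen} now gives the first assertion.

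We turn to the bias. Let $\Eb=\E_0\E^*$, and set
\[
\bar f=\Eb f,\qquad\bar\eta=\Eb[\chi\log f]/\Eb\chi,
\]
so that $b_n(\psi)=\ip{\bar f-f_0}\psi$. By Theorem \ref{t:rate}, the complement of $\Omega_{M'}$ has $\Eb$-probability $O(n^{-L})$ for every $L$. Take $G=1$ in (\ref{ibp}), divide by $n$ and apply $\E_0$. With (\ref{sup}) and (\ref{U}), we obtain
\begin{equation}\label{mean}
|\ip{\bar f-f_0}v+Q(\bar\eta,v)|\le Cn^{-1/2}\|v\|_\Hh\qquad(v\in\Hh).
\end{equation}
In case (G) this is first obtained for trigonometric polynomials. The choice $v=\Pi_N\bar\eta$ then shows that $\bar\eta\in\Hh$, and the bound extends by density.

By Lemmas \ref{l:var} and \ref{l:es}, the variance of $\log f(y)$ under $\Eb$ is at most $Ck/n$. Since $|\log f|\le M$, a Taylor expansion around the mean gives $\|\bar f-e^{\bar\eta}\|_\infty\le Ck/n$. Subtract (\ref{proj}) from (\ref{mean}) and take $v=\bar\eta-\eta^\circ$:
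\[
c\|v\|_\Hh^2\le\ip{e^{\bar\eta}-e^{\eta^\circ}}v+Q(v)\le C(k/n+n^{-1/2})\|v\|_\Hh .
\]
Thus $\|\bar\eta-\eta^\circ\|_\Hh$ and $\|\bar f-f_n^\circ\|_2$ are $O(k/n+n^{-1/2})$. Define
\[
d(h)=\|h-\Pi h\|_2+Q(\Pi h)^{1/2},\qquad\text{so that}\qquad d(h)\le Ck^{-\min(\alpha,\beta+1/2)}\|h\|_{W^\alpha}.
\]
By (\ref{proj}) and (\ref{mean}) with $v=\Pi\psi$,
\[
\ip{\bar f-f_n^\circ}\psi=\ip{\bar f-f_n^\circ}{\psi-\Pi\psi}-Q(\bar\eta-\eta^\circ,\Pi\psi)+O(n^{-1/2}\|\psi\|_2).
\]
Therefore
\begin{equation}\label{b1}
|b_n(\psi)-\ip{f_n^\circ-f_0}\psi|\le C\Big(\frac kn\,d(\psi)+\frac{\|\psi\|_2}\rn\Big).
\end{equation}
If $\alpha+\beta\ge1/2$, the right side is at most $Cn^{-1/2}\|\psi\|_{W^\alpha}$. If $\psi\in\bigcup_NS_N$, the left side is $o(n^{-1/2})$ by (\ref{bv}) and (\ref{proj}). Such functions are dense in $W^\alpha$, which proves the last assertion. \qed

\subsection{Proof of Theorem \ref{t:main}}

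\subsubsection{Sufficiency}

By (\ref{bv}) and density, it is enough to prove
\begin{equation}\label{goal}
|b_n(\psi)|\le Cn^{-1/2}\|\psi\|_{W^\alpha}.
\end{equation}

\paragraph{The range $\alpha+\beta\ge1/2$.}
Taking $v=\eta^\circ-\Pi\eta_0$ in (\ref{proj}) gives
\[
\ip{f_n^\circ-f_0}{\eta^\circ-\eta_0}+Q(\eta^\circ)=\ip{f_n^\circ-f_0}{\Pi\eta_0-\eta_0}+Q(\eta^\circ,\Pi\eta_0).
\]
The first term is at least $c\|f_n^\circ-f_0\|_2^2$. Hence $\|f_n^\circ-f_0\|_2+Q(\eta^\circ)^{1/2}\le Cd(\eta_0)$, and
\begin{equation}\label{b2}
|\ip{f_n^\circ-f_0}\psi|=|\ip{f_n^\circ-f_0}{\psi-\Pi\psi}-Q(\eta^\circ,\Pi\psi)|\le Cd(\eta_0)\,d(\psi).
\end{equation}
When $\alpha+\gamma\ge\beta+1/2$, (\ref{b1}) and (\ref{b2}) give (\ref{goal}) for both bases.

\paragraph{The Fourier basis with $\alpha+\beta<1/2$.}
Here (\ref{b1}) is too weak, and we use translation invariance in place of a Taylor expansion. Decreasing $\gamma$, we may assume $\gamma=\beta+1/2-\alpha\in(0,1)$.

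In case (G), let $\pi'$ be $\pi$ restricted to $\Omega_M$. In case (D), let $\pi'$ be the uniform distribution on the centered elements of $S_k\cap\Omega_M$. In both cases $\pi'$ is invariant under translations of the circle.

In case (D) we have $k^{2\beta}\le C\rn$, because $\beta<1/2$. So the whole log-density of $\pi$ is $C\rn$-Lipschitz on $\Omega_M$. The proof of Lemma \ref{l:var} therefore applies with $\nu_x$ equal to the posterior under $\pi'$. It shows that the lemma holds for $\pi'$. By (\ref{comp}), it also shows that passing to $\pi'$ changes $\E^*F(h)$ by at most $Cn^{-1/2}\|h\|_2$.

For a density $p$ with values in $[e^{-M},e^M]$, define the functions
\[
T_1(p)=\E_p\E^{\pi'}[f|X^n],\qquad T_2(p)=\E_p\E^{\pi'}[\log f|X^n].
\]
Lemmas \ref{l:es} and \ref{l:var}, applied to $\ip hf$ and $\ip h{\log f}$, give $\|T_i(p)-T_i(q)\|_2\le C\|p-q\|_2$. The maps $T_i$ commute with translations. Hence
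\[
\|T_i(f_0)(\cdot+t)-T_i(f_0)\|_2\le C\|f_0(\cdot+t)-f_0\|_2\le C|t|^\gamma .
\]
By Jackson's inequality, each of the functions $u=f_0,T_1(f_0),T_2(f_0)$ satisfies $\|u-\Pi_Nu\|_2\le CN^{-\gamma}$ for all $N\ge1$. Consequently
\[
|b_n(\psi-\Pi\psi)|\le|\ip{T_1(f_0)-f_0}{\psi-\Pi\psi}|+Cn^{-1/2}\|\psi\|_2\le Cn^{-1/2}\|\psi\|_{W^\alpha}.
\]
By (\ref{mean}), it remains to bound $Q(\bar\eta,\Pi\psi)$. In case (D) its modulus is at most $Ck^{2\beta}n^{-1}\|\psi\|_2\le Cn^{-1/2}\|\psi\|_2$. In case (G), $\bar\eta=T_2(f_0)+O(n^{-L})$ uniformly, and a sum over dyadic blocks gives
\[
|Q(\bar\eta,\Pi\psi)|\le\frac Cn\sum_{2^j\le k}2^{j(2\beta+1-\gamma-\alpha)}\|\psi\|_{W^\alpha}\le Cn^{-1/2}\|\psi\|_{W^\alpha}.
\]
This proves (\ref{goal}).

\subsubsection{Necessity}

Let $E$ be the Banach space of continuous elements of $W^\alpha$, with norm $\|\cdot\|_\infty+\|\cdot\|_{W^\alpha}$. Suppose that the property holds at $f_0$ for all nonconstant $\psi\in E$. By Theorem \ref{t:shape}(ii) and the uniform boundedness principle, the linear forms $\rn\,b_n$ are then uniformly bounded on $E$. So it suffices to find $f_0$, and functions $h$ depending on $n$, such that
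\begin{equation}\label{bad}
\|h\|_E\le Ck^\alpha,\qquad\limsup_n\rn\,k^{-\alpha}|b_n(h)|=\infty .
\end{equation}

\paragraph{The range $\alpha+\gamma<\beta+1/2$.}
Choose $\gamma<\gamma'<\beta+1/2-\alpha$. The functions $h_j=\phi_1(2^j\cdot)$ are centered and uniformly bounded. They have unit $L_2$ norm and involve only indices $\la\in[2^j,2^{j+1})$. Let $M<1$ be a small constant, chosen below; the constants $C$ in this paragraph do not depend on it. For a sequence of signs $\omega$, set
\[
f_\omega\propto\exp\Big(\varepsilon\sum_{j\ge0}\omega_j2^{-j\gamma'}h_j\Big),
\]
with $\varepsilon>0$ so small that $\osc\log f_\omega<M$ for all $\omega$. Each $\log f_\omega$ is H\"older continuous and lies in $W^\gamma$.

Let $j$ be the least integer with $2^j\ge k/M^2$. For $v\in\Hh$, $\ip{h_j}v$ vanishes in case (D), and its modulus is at most $CM^{2\beta+1}\|v\|_\Hh$ in case (G). Since $|f-1|\le CM$ on $\Omega_M$, we get $|\Cov_f(h_j,v)|\le CM\|v\|_\Hh$. Let $p,q$ be two densities $f_\omega$ which differ only in $\omega_j$, equal to $1$ for $p$. Lemmas \ref{l:var} and \ref{l:es} give
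\[
|\E_p\E^*F(h_j)-\E_q\E^*F(h_j)|\le CM\|p-q\|_2 .
\]
Put $t=\varepsilon2^{-j\gamma'}$. Then $\log p-\log q=2th_j+t'$ for a constant $|t'|\le Ct$, and $p-q=(1+O(M))(2th_j+t')$ pointwise. So $\|p-q\|_2\le Ct$ and $\ip{p-q}{h_j}\ge(2-CM)t$.

If $M$ is small enough, the values of $b_n(h_j)$ under $p$ and under $q$ thus differ by at least $t$. One of them has modulus at least $t/2$. Now let the signs be independent and uniform. For each large $n$, $|b_n(h_j)|\ge t/2$ at $f_0=f_\omega$ with probability at least $1/2$. By Fatou's lemma, some $\omega$ satisfies this for infinitely many $n$. Since $t\asymp k^{-\gamma'}$ and $\alpha+\gamma'<\beta+1/2$, (\ref{bad}) holds.

\paragraph{Wavelets with $\alpha+\beta<1/2$.}
Here $k+1=2^J$ and $K(x,x)=2^J\kappa(2^Jx)$, where $\kappa(y)=\sum_{l\in\mathbb Z}\Phi(y-l)^2$. The next lemma is a variant of the fact that a compact algebraic surface contains no nontrivial self-affine set \cite{FK}.

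\begin{lemma}\label{l:kappa}
The function $\kappa$ is not constant.
\end{lemma}

\begin{proof}
After an integer translation, $\Phi(y)=\sum_{l=0}^Nc_l\Phi(2y-l)$, and the support of $\Phi$ contains $0$ and lies in $[0,N]$. For $y\in[0,1]$ let $z(y)=(\Phi(y+i))_{0\le i<N}$. Then $\kappa=|z|^2$ and $z(y/2)=Bz(y)$, where $B=(c_{2i-j})_{0\le i,j<N}$.

Let $E_j$ be the span of the vectors $z(y)-z(0)$, $0\le y\le2^{-j}$. We have $BE_j=E_{j+1}\subset E_j$. So these spaces are eventually equal to one space $E_\infty$, on which $B$ is invertible. It is not $\{0\}$, since $\Phi(0)=0$ and $0$ is in the support of $\Phi$. By continuity of $z$ at $0$, $B^j\to0$ on $E_\infty$.

Pick $u=z(y)-z(0)\ne0$ in $E_\infty$, and set $t_j=2z(0)\cdot B^ju+|B^ju|^2$ for $j\in\mathbb Z$. If $\kappa$ were constant, then $t_j=\kappa(2^{-j}y)-\kappa(0)=0$ for $j\ge0$. The sequence $t_j$ is linear in $(B^ju,B^ju\otimes B^ju)$. By the Cayley--Hamilton theorem it satisfies a linear recurrence with nonzero constant term, so it would vanish on all of $\mathbb Z$. But $|B^ju|\to\infty$ as $j\to-\infty$, hence $t_j\to\infty$.
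\end{proof}

Choose $\la\ge1$ with $\ip\kappa{\phi_\la}\ne0$, and let $h=\phi_\la(2^J\cdot)$. It is a combination of wavelets of one level $J+j$, with $j\ge0$ fixed. So $h\perp S_k$ and $\|h\|_E\le Ck^\alpha$.

Take $f_0=1$, so that $\eta^\circ=0$, and put $\eta=\log f\in S_k$ and $m=\Pi f$. By Theorem \ref{t:rate}, $\|\eta\|_\infty\le C\delta_n$ outside a set of $\Eb$-probability $O(n^{-L})$. That set is negligible below, because all the integrands are bounded by a fixed power of $n$. Since $\Pi$ is uniformly bounded on $L_\infty$, we have $m-1=\eta+O(\delta_n^2)$. Hence
\begin{equation}\label{second}
b_n(h)=\Eb\ip h{e^\eta-1-\eta}=\frac12\int h\,\Eb(m-1)^2+O(\delta_n^3).
\end{equation}

Let $K_x=K(x,\cdot)$ and $\hat m(x)=P_nK_x$. Apply (\ref{ibp}) with $v=K_x-1$ and $G=G_x=m(x)+\hat m(x)-2$. Since $Z(v)=\rn(m-\hat m)(x)$, we get
\[
n\Eb(m(x)-1)^2=n\E_0(\hat m(x)-1)^2+\Eb\Cov_f(K_x,K_x)+\Eb[G_xs_{K_x-1}]+o(1).
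\]
The first term on the right is $K(x,x)-1$, and the second is $K(x,x)+o(k)$, uniformly in $x$. As $\beta<1/2$, the log-density of $\pi$ is $C\rn$-Lipschitz on $\Omega_M$, so $x\mapsto s_{K_x-1}$ has $L_2$ norm at most $C\rn$. The third term therefore has $L_1$ norm $O(\rn\,\delta_n)=o(k)$. Since $\delta_n^3=o(k/n)$, (\ref{second}) becomes
\[
b_n(h)=\frac1n\int h(x)K(x,x)\,dx+o\Big(\frac kn\Big)=\frac kn\big(\ip\kappa{\phi_\la}+o(1)\big).
\]
Thus $\rn\,k^{-\alpha}|b_n(h)|\asymp k^{1/2-\alpha-\beta}\to\infty$, which is (\ref{bad}). \qed

\subsection{Proof of Corollary \ref{c:cdf}}

In both bases $\|\psi-\Pi_N\psi\|_2^2\le C/N$. So $\psi\in W^\alpha$ for all $\alpha<1/2$, and the criterion follows from Theorem \ref{t:shape}(ii). We also have $d(\psi)\le Ck^{-1/2}$. If $\eta_0\in W^\beta$, then $d(\eta_0)=o(k^{-\beta})$ by dominated convergence, and (\ref{b2}) gives the result.

Now let $\beta\le1/2$, so that $k\ge c\rn$. Put $v=\Pi\psi$ in case (D) and $v=(1+A)^{-1}\psi$ in case (G). Then $\|\psi-v\|_1\le Ck^{-1}\log k$. For Fourier sums this follows from the classical bound $|\psi-\Pi\psi|(x)\le C/(1+k\,{\rm dist}(x,\{0,x_0\}))$, and otherwise from the kernel bounds above. By (\ref{proj}),
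\[
\ip{f_n^\circ-f_0}\psi=\ip{f_n^\circ-f_0}{\psi-v}-\ip{\eta^\circ}{Av}.
\]
The first term is $O(n^{-c}k^{-1}\log k)=o(n^{-1/2})$. In case (D), $\|Av\|_2\le C\sqrt k/n=o(n^{-1/2})$. In case (G), $Av=\psi-v$, so by (\ref{eta1}),
\[
\ip{\eta^\circ}{Av}=\ip{\eta^\circ-\eta_1}{\psi-v}+\ip{A\eta_1}v=o(n^{-1/2}).
\]
This completes the proof. \qed

\end{document}
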